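\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Bochner's Problem on Plane Curves: the Segment, the Circle,
the Ellipse and the Lemniscate of Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the plane curves that carry classical orthogonal polynomials.
Let $K$ be the outer boundary of an arbitrary plane continuum, and let $\mu$ be a
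positive measure on $K$ satisfying Szeg\H{o}'s condition. Suppose that in all
large degrees the orthogonal polynomials of $\mu$ satisfy nontrivial equations
\[
 A_n(z)P_n''(z)+B_n(z)P_n'(z)+C_nP_n(z)=0,
\]
where $\deg A_n\le2$, $\deg B_n\le1$, $C_n\in\C$, and the dependence on $n$ is
unrestricted. We prove that $K$ is a segment, a circle, an ellipse, or a
lemniscate of Bernoulli. On an ellipse only the four Chebyshev weights occur.
On the lemniscate there is exactly one family, with one real parameter. It
contains arclength, and its polynomials are Gegenbauer polynomials of index
$\frac34-\frac n2+i\tau$. No smoothness of the curve and no absolute
continuity of the measure are assumed.
\end{abstract}

\section{Introduction}

Bochner's theorem~\cite{Bochner} explains why the Hermite, Laguerre and Jacobi
polynomials are called classical. Among the systems orthogonal for a positive
measure on the real line, they alone are eigenfunctions of a second-order
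differential operator. The corresponding question for operators of higher
order is the subject of recent work of Castillo and Shapiro~\cite{CS}.

On the unit circle a fixed operator admits only the monomials, and one has to
let the coefficients vary with the degree. Borrego-Morell and Sri
Ranga~\cite{BSR} began the study of this problem. Borrego-Morell~\cite{BM}
solved it for the leading coefficients $1$, $z$, $z(1-z)$ and $z^2$, and
constructed third-order families in~\cite{BM2}.

Orthogonal polynomials have been studied on general curves since Szeg\H{o}'s
memoir~\cite{Sz21}, so one may ask whether other curves have classical
families too. We treat both the curve and the measure as unknowns. We say that
the monic polynomials $P_n$ defined by
\[
 \int P_n(z)\,\overline z^{\,k}\,d\mu(z)=0,\qquad 0\le k<n,
\]
are \emph{of hypergeometric type} if, for every sufficiently large $n$,
\begin{equation}\label{eq:ode}
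 A_n(z)P_n''(z)+B_n(z)P_n'(z)+C_nP_n(z)=0,
\end{equation}
with $\deg A_n\le2$, $\deg B_n\le1$, $C_n\in\C$ and $(A_n,B_n,C_n)\ne(0,0,0)$.
This includes the equations of \cite{Bochner}, \cite{BSR} and~\cite{BM}.

The closest earlier results on general curves use other properties.
Walsh~\cite{Walsh} observed that Chebyshev polynomials are orthogonal on
confocal ellipses. Szeg\H{o}~\cite{Sz35} determined the systems that are
orthogonal on all level curves of an exterior conformal map, and found only
circles and ellipses. Duren~\cite{Duren} characterized ellipses by a three-term
recurrence, and Putinar and Stylianopoulos~\cite{PS} did so for area measure.
Jacobi polynomials with general complex parameters satisfy orthogonality
relations on contours~\cite{KMO}, but those relations are not Hermitian and
their weights change with the parameters. We know of no previous
classification of curves by \eqref{eq:ode}.

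Our main result, Theorem~\ref{thm:main}, gives this classification within the
Szeg\H{o} class. Besides the segment and the circle there are exactly two
curves, the ellipse and the lemniscate $|z^2-1|=1$, and we find all the
admissible measures on both. In particular, the polynomials orthogonal for
arclength on the lemniscate satisfy
\[
 (1-z^2)P_n''+\bigl(n-\tfrac52\bigr)zP_n'+\tfrac32nP_n=0.
\]
The lemniscate family is obtained from the circular hypergeometric
polynomials~\cite{SR} by a quadratic substitution, a standard device for
lemniscates (compare~\cite{MD}). The substance of the theorem is that the list
ends there.

The proofs on the line and the circle depend on recurrence relations, which a
general curve does not provide. We work instead with three successive terms of
the asymptotics of $P_n$. The first gives a quadratic equation for the
derivative of the complex Green function, as in the theory of Jacobi
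polynomials with varying parameters~\cite{MMT}. The second gives the form of the
weight. For the third, orthogonality forces a rational function of the exterior
conformal map, while \eqref{eq:ode} confines its poles to at most two points.
Comparing these two descriptions is the central step. The curves that survive
it wrongly are removed by a Gram identity if they are smooth, and by a scaling
limit if they have a corner. We use generalized Faber polynomials as trial
functions, in the manner of Szeg\H{o}~\cite{Sz21} and Widom~\cite{Widom}.

Section~\ref{sec:prelim} contains the definitions and the statement of the
theorem. Section~\ref{sec:proof} contains the proof.
Subsections~\ref{ss:shape} and~\ref{ss:corr} develop the common tools, and
Subsections~\ref{ss:ell}--\ref{ss:corner} go through the cases.
Section~\ref{sec:final} shows that equations of higher order allow a dense set
of curves.

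\section{Preliminaries and statement of the results}\label{sec:prelim}

A \emph{contour} is a compact connected set $K\subset\C$, with more than one
point, which is the boundary of the unbounded component $\Omega$ of
$\widehat\C\setminus K$. All Jordan arcs and Jordan curves are contours,
rectifiable or not, and so are trees and figures of eight. Let $\omega$ be the
equilibrium measure of $K$. A \emph{Szeg\H{o} measure} on $K$ is a finite
positive measure
\[
 d\mu=\varrho\,d\omega+d\mu_s,\qquad \mu_s\perp\omega,\qquad
 \int\log\varrho\,d\omega>-\infty .
\]
Inner products and norms are those of $L^2(\mu)$ unless otherwise indicated.
Both this condition and \eqref{eq:ode} are preserved by invertible complex affine
maps and by multiplication of $\mu$ by a positive constant. Measures related in
this way are called \emph{equivalent}.

We write $\T=\{|w|=1\}$ and $\E=\{|w|>1\}\cup\{\infty\}$. We use the following
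known facts.

\begin{enumerate}
\item[(F1)] \emph{Szeg\H{o}'s theorem} \cite[Chapter~2]{Simon}. If $\nu$ is a
finite positive measure on $\T$ whose absolutely continuous part is
$\nu'\,d\theta/2\pi$, then the infimum of $\int|p(1/w)|^2d\nu$ over polynomials
with $p(0)=1$ is $\exp\int\log\nu'\,d\theta/2\pi$.

\item[(F2)] \cite{SR}; see also \cite{BM}. For $\re q>-\frac12$, the orthogonal
polynomials of
\[
 d\nu_q(u)=e^{(\pi-\varphi)\im q}\,|1-u|^{2\re q}\,d\varphi
 =\bigl|(1-1/u)^{\overline q}\bigr|^2d\varphi,
 \qquad u=e^{i\varphi},\quad 0<\varphi<2\pi,
\]
are constant multiples of ${}_2F_1(-k,q+1;q+\overline q+1;1-u)$.

\item[(F3)] \cite[Chapter~10]{Lebedev}. The solutions of $y''-2xy'+2\nu y=0$
that grow at most polynomially as $x\to+\infty$ are the multiples of the Hermite
function $H_\nu(x)\sim(2x)^\nu$. For $\re\nu<0$,
$\Gamma(-\nu)H_\nu(x)=\int_0^\infty e^{-t^2-2tx}t^{-\nu-1}dt$.

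\item[(F4)] \cite{vdDM}. Globally subanalytic functions are closed under
algebraic operations, differentiation and suprema over parameters. A globally
subanalytic function on $(0,1)$ is $O(x^{-L})$ as $x\to0$, for some $L$.
\end{enumerate}

\subsection{Statement of the results}

On an ellipse with foci $\pm1$ consider the four measures
\begin{equation}\label{eq:ell}
 |1-z|^{\alpha}\,|1+z|^{\beta}\,|dz|,\qquad
 \alpha,\beta\in\{-\tfrac12,\tfrac12\}.
\end{equation}
On the lemniscate of Bernoulli $|z^2-1|=1$ consider the measures
\begin{equation}\label{eq:lem}
 e^{-\tau\arg(z^2-1)}\,|dz|,\qquad \tau\in\mathbb R,
\end{equation}
where $-\pi<\arg(z^2-1)<\pi$ for $z\neq0$.

\begin{theorem}[Classification on plane contours]\label{thm:main}
Let $K$ be a contour that is neither a segment nor a circle, and let $\mu$ be a
Szeg\H{o} measure on $K$. The orthogonal polynomials of $\mu$ are of
hypergeometric type if and only if $\mu$ is equivalent to one of the measures
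\eqref{eq:ell} or \eqref{eq:lem}. For these measures, \eqref{eq:ode} holds in
every degree with $A_n=1-z^2$ and the data of Table~\ref{tab}.
\end{theorem}

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccc}
\hline
Contour & Measure & $P_n$, up to a constant & $B_n$ & $C_n$\\
\hline
Ellipse & \eqref{eq:ell} & Jacobi $P_n^{(\alpha,\beta)}$
 & $\beta-\alpha-(\alpha+\beta+2)z$ & $n(n+\alpha+\beta+1)$\\
Lemniscate & \eqref{eq:lem} & Gegenbauer $C_n^{(3/4-n/2+i\tau)}$
 & $(n-\frac52-2i\tau)z$ & $n(\frac32+2i\tau)$\\
\hline
\end{tabular}
\caption{The classical families off the segment and the circle.}\label{tab}
\end{table}

The Legendre polynomials and the monomials are of hypergeometric type. Also,
arclength on a rectifiable Jordan curve is a Szeg\H{o} measure, because the
derivative of the conformal map is in $H^1$. The theorem therefore has the
following consequence.

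\begin{corollary}
A contour carries a Szeg\H{o} measure with orthogonal polynomials of
hypergeometric type if and only if it is a segment, a circle, an ellipse or a
lemniscate of Bernoulli. For arclength on a rectifiable Jordan curve, the
polynomials are of hypergeometric type only when the curve is a circle.
\end{corollary}

\begin{remark}
It is not enough to impose \eqref{eq:ode} in infinitely many degrees. The
equilibrium measure of every Cassini oval $|z^2-1|=R>1$ has
$P_{2k}=(z^2-1)^k$. Nor can $\mu$ be allowed to charge the interior of $K$.
Every rotation-invariant measure has $P_n=z^n$, and Gegenbauer polynomials of
fixed index are orthogonal for weighted area measures on an
ellipse~\cite{ANPV}.
\end{remark}

\section{Proof of the results}\label{sec:proof}

Until the final proof of this section, $K$ is neither a segment nor a circle,
$\mu$ is a Szeg\H{o} measure on $K$, and \eqref{eq:ode} holds for all large $n$.
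We normalize so that $K$ has capacity one and $\int\log\varrho\,d\omega=0$.
Let $\phi(z)=z+O(1)$ be the conformal map of $\Omega$ onto $\E$, and put
\[
 \psi=\phi^{-1},\qquad g=\phi'/\phi .
\]
We identify functions on $\Omega$ and on $\E$ through $w=\phi(z)$. On these
functions, apart from $\psi$, a prime means $d/dz$. We also write
$\vartheta=w\,d/dw=g^{-1}d/dz$.

\subsection{The limit equation and the shape of the contour}\label{ss:shape}

On the six-dimensional space of triples of polynomials of degrees at most
$2,1,0$, define
\[
 \Lambda(A,B,C)=Ag^2+Bg+C,\qquad\text{and put}\qquad
 \mathbf a_n=(A_n,\,B_n/n,\,C_n/n^2).
\]

\begin{lemma}[The limit equation]\label{lem:limit}
The kernel of $\Lambda$ is spanned by one triple $\mathbf a=(A,B,C)\neq0$, and
the equations \eqref{eq:ode} can be multiplied by constants so that
$\mathbf a_n\to\mathbf a$. With $D=2Ag+B$, one of the following holds.
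\begin{enumerate}
\item[\textup{(I)}] The function $g$ is not rational, $C\ne0$, and
$D^2=B^2-4AC$ is a quadratic polynomial with distinct zeros $e_1,e_2$.
\item[\textup{(II)}] After a translation and a scaling of $\mathbf a$, we have
$g=z/A$, where $A$ is monic and quadratic, $A(0)\ne0$, $B=-z$, $C=0$ and $D=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparison with the Chebyshev polynomials of $K$ gives
$\limsup\|P_n\|^{1/n}\le1$. By Jensen's inequality,
\[
 2\int\log^+|P_n|\,d\omega\le\log(1+\|P_n\|^2)+\int\log^-\!\varrho\,d\omega=o(n).
\]
Hence the subharmonic function $n^{-1}\log|P_n/\phi^n|$ is at most $o(1)$,
locally uniformly in $\Omega$. It vanishes at $\infty$. It is harmonic outside
the convex hull of $K$, since this hull contains the zeros of $P_n$. By
Harnack's inequality it tends to zero near $\infty$, and so
$g_n=P_n'/(nP_n)\to g$ there. Equation \eqref{eq:ode} reads
\[
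 A_n(g_n^2+g_n'/n)+(B_n/n)g_n+C_n/n^2=0.
\]
Thus every limit point of $\mathbf a_n/|\mathbf a_n|$ lies in $\ker\Lambda$.

Suppose $g$ is not rational. A nonzero element of $\ker\Lambda$ then has
$C\ne0$, so the kernel is a line. The polynomial $B^2-4AC$ is not a square, has
degree at most two, and has a square root meromorphic at $\infty$. This
gives (I).

Suppose $g=N_1/N_2$ in lowest terms, with monic $N_1,N_2$ and
$\deg N_2=\deg N_1+1$. Since $K$ is not a circle, $\deg N_1\ge1$. The identity
$AN_1^2+BN_1N_2+CN_2^2=0$ forces $C=0$ and then $N_2\mid A$. So $\deg N_2=2$
and the kernel is spanned by $(N_2,-N_1,0)$. This gives (II).
\end{proof}

Let $X$ be the compact Riemann surface of $g$, and let $\varpi=g\,dz$, a
meromorphic differential on $X$. In case (II), $X$ is the $z$-sphere. The only
zero of $\varpi$ is a simple zero at $0$, and we put $Z=\{0\}$.

In case (I), $X$ is a double cover ramified at $Z=\{e_1,e_2\}$. At $e\in Z$ we
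use the coordinate $t=(z-e)^{1/2}$.
\begin{itemize}
\item We call $e$ \emph{soft} if $A(e)\ne0$. Then $g(e)\ne0,\infty$, and $\varpi$
has a simple zero at $e$.
\item We call $e$ \emph{hard} if $A(e)=0$. Then $B(e)=0$ and $A'(e)\ne0$, the
function $g$ has a simple pole in $t$, and $\varpi$ is regular and nonzero
at $e$.
\end{itemize}
The two values of $g$ have product $C/A$, so $\varpi$ has poles at both points
over $\infty$. Since $C\ne0$, the function $g$ has no zeros over finite points.
Hence the zeros of $\varpi$ are exactly the soft points.

If both points of $Z$ are hard, then $B=0$ and $g^{-2}=(z-e_1)(z-e_2)$. After a
rigid motion,
\begin{equation}\label{eq:jouk}
 \psi(w)=w+\rho^2/w,\qquad 0<\rho<1,
\end{equation}
where $\rho=1$ is excluded because $K$ is not a segment.

\begin{lemma}[Boundary behaviour]\label{lem:shape}
The map $\psi$ extends continuously to $\T$, and near each $\xi\in\T$ it is a
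convergent power series in $(w-\xi)^{1/2}$. There is a finite set
$\Sigma_0\subset\T$ such that, for $\xi\in\T\setminus\Sigma_0$, the map $\psi$
is analytic at $\xi$, $\psi'(\xi)\ne0$, and $\psi(v)\ne\psi(\xi)$ for all other
$v\in\overline\E$. In case \textup{(II)}, $A$ has no zeros on $K$, and one can
take $\Sigma_0=\psi^{-1}(0)$, which has at most two points.
\end{lemma}

\begin{proof}
Lift $\psi$ to $x:\E\to X$, so that $x^*\varpi=dw/w$. The length element
$|\varpi|$ defines a complete metric on $X$ minus the poles of $\varpi$, and $x$
is Lipschitz on $1<|w|<2$. So $x$ extends continuously to $\T$, and $x(\T)$
contains no pole of $\varpi$.

Let $U$ be the local primitive of $\varpi$ that vanishes at $x(\xi)$. Then
$U(x(\xi s))=\log s$ for $s$ near $1$. Here $U$ is a local coordinate if $x(\xi)$
is not a zero of $\varpi$, and the square of a local coordinate otherwise. This
gives the expansions. It also shows that $\psi$ is conformal at $\xi$ unless
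$\psi(\xi)\in Z$. Since $\psi$ is univalent in $\E$, the same formula shows that
a zero of $\varpi$ has at most two preimages in $\T$, and any other point of $X$
has at most one. This settles case (II).

Consider case (I). Over a hard point, $\psi$ is analytic with a simple critical
point. Over a soft point $e$,
\[
 \psi(\xi s)=e+(s-1)/g(e)+O(|s-1|^{3/2}).
\]
So $\psi$ is injective on an arc around $\xi$. Moreover, every neighbourhood of
$\xi$ in $\E$ covers the points $e+\eta/g(e)$ with small $\eta>0$, so $\xi$ is
unique. Thus a point of $Z$ has at most one preimage under $\psi$, and any other
point of $K$ has at most two.

Call $v\ne w$ a \emph{partner} of $w\in\T$ if $\psi(v)=\psi(w)$. It remains to
show that only finitely many points have partners. Let $\mathcal H$ be the closed
set of their accumulation points. Take $\xi\in\mathcal H$ and distinct points
$w_k\to\xi$ with partners $v_k\to\xi'$. Either $\xi'\ne\xi$ and $\psi$ is
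conformal at both points, or $\xi'=\xi$ lies over a hard point. In each case
there is a conformal germ $\iota\ne\mathrm{id}$ at $\xi$ with
$\psi\circ\iota=\psi$ and $\iota(w_k)=v_k$. By analyticity $|\iota|=1$ on an arc
around $\xi$. Hence $\mathcal H$ is open.

If $\mathcal H=\T$, these germs form a continuous involution of $\T$. It reverses
orientation, because $\psi$ is univalent in $\E$. So it has two fixed points,
and they lie over two hard points. Then \eqref{eq:jouk} holds, and no point has a
partner. This contradiction shows that $\mathcal H$ is empty.
\end{proof}

From now on we lift $\mu$ to $\T$, placing an atom at a double point of $K$ on
either preimage. Then $d\omega=d\theta/2\pi$.

\begin{lemma}[Trial polynomials]\label{lem:faber}
For each $M\geq1$ there is an $\ell$ with the following property. Let $G$ be
holomorphic in $\E$ and continuous on $\overline\E$. Suppose $G|_\T\in C^\ell$
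and its derivatives of order $0,\dots,\ell$ vanish on $\Sigma_0$. Let $Q_n$ be
the polynomial part of $G\phi^n$ at $z=\infty$. Then
$Q_n(\psi(w))=G(w)w^n+O(n^{-M})$ uniformly on $\T$.
\end{lemma}

\begin{proof}
Write $G=\sum_{j\ge0}G_jw^{-j}$ and
$k(w,v)=\partial_w\log\frac{\psi(w)-\psi(v)}{w-v}$. For $1<|v|<2$, Cauchy's
formula gives
\[
 Q_n(\psi(v))=\frac1{2\pi i}\int_{|w|=3}\frac{G(w)w^n\psi'(w)}{\psi(w)-\psi(v)}\,dw
 =\sum_{j\le n}G_jv^{n-j}+\frac1{2\pi i}\int_\T G(w)k(w,v)w^n\,dw .
\]
By Lemma~\ref{lem:shape}, each function $\sup_{1<|v|<2}|\partial_w^jk(w,v)|$ is
globally subanalytic and locally bounded on $\T\setminus\Sigma_0$. By (F4) it is
at most a constant times a negative power of the distance from $w$ to
$\Sigma_0$. For large $\ell$, the functions $G\,k(\cdot,v)$ are therefore
bounded in $C^M(\T)$, and the last integral is $O(n^{-M})$ uniformly in $v$.
Also $\sum_{j>n}|G_j|=O(n^{-M})$ for large $\ell$. Now let $|v|\to1$.
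\end{proof}

\subsection{The weight and the first correction}\label{ss:corr}

Let $F$ be the outer function in $\E$ with $|F|^{-2}=\varrho$ on $\T$ and
$F(\infty)=1$. Put
\[
 f=\frac{F'}F,\qquad h_n=\frac{P_n}{F\phi^n}=1+\sum_{k\ge1}c_{n,k}w^{-k}.
\]
Then $h_n\in H^2(\E)$, and
\begin{equation}\label{eq:eps}
 \eps_n^2:=\|P_n\|^2-1=\sum_{k\ge1}|c_{n,k}|^2+\int|P_n|^2d\mu_s .
\end{equation}

\begin{lemma}[Szeg\H{o} asymptotics]
We have $\eps_n\to0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:faber} to $G=p(1/w)\prod_{\xi\in\Sigma_0}(1-\xi/w)^L$, where
$L$ is large and $p$ is a polynomial with $p(0)=1$. The polynomial $Q_n$ is
monic, so $\limsup\|P_n\|^2\le\int|G|^2d\mu$. By (F1), the infimum of the right
side over $p$ is $1$.
\end{proof}

Fix a linear complement $V$ of $\C\mathbf a$. In case (II) we take for $V$ the
triples whose first entry has degree at most one. Rescale the equations so that
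\[
 \mathbf a_n=\mathbf a+\mathbf d_n/n,\qquad
 \mathbf d_n=(\dot A_n,\dot B_n,\dot C_n)\in V,\qquad \mathbf d_n=o(n).
\]
Substituting $P_n=F\phi^nh_n$ in \eqref{eq:ode} gives
\begin{gather}
 A_nh_n''+\bigl(2A_n(ng+f)+B_n\bigr)h_n'+U_nh_n=0,\label{eq:h}\\
 U_n=n(\Lambda\mathbf d_n+Df+Ag')+A_n(f^2+f')+\dot A_n(2gf+g')+\dot B_nf.\notag
\end{gather}
On a large circle, $h_n\to1$ together with its derivatives, so $U_n=o(n)$ there.
Since $\Lambda$ is injective on $V$, the sequence $\mathbf d_n$ converges to some
$\mathbf d=(\dot A,\dot B,\dot C)\in V$, and
\begin{equation}\label{eq:f}
 f=-\frac{Ag'+\dot Ag^2+\dot Bg+\dot C}{D}.
\end{equation}
Put
\[
 \mathbf t_n=\mathbf d_n-\mathbf d,\qquad
 \delta_n=\max\{|\mathbf t_n|,1/n\},\qquad
 E=A(f^2+f')+\dot A(2gf+g')+\dot Bf .
\]
Then $U_n=n\Lambda\mathbf t_n+E+o(1)$, and \eqref{eq:h} gives, on the large circle,
\begin{equation}\label{eq:hprime}
 Dh_n'=-\Lambda\mathbf t_n-E/n+o(\delta_n).
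\end{equation}

By \eqref{eq:f}, the differential $f\,dz$ is meromorphic on $X$. At a soft
point, $Ag'=D'/2+O(1)$, and hence
\begin{equation}\label{eq:soft}
 f=-\tfrac14t^{-2}+O(t^{-1}).
\end{equation}
So in both cases $f\,dz$ has at most simple poles at the zeros of $\varpi$. The
same holds at every other point of $x(\T)$. Indeed, $w$ is a local coordinate
there, and an outer function satisfies $(|w|-1)\log F(w)\to0$ as $|w|\to1$.
Consequently, near each $\xi\in\T$, the function $F$ is a complex power of
$w-\xi$ times a nonvanishing power series in $(w-\xi)^{1/2}$.

In terms of $\vartheta$, equation \eqref{eq:h} becomes
\begin{gather}
 \vartheta^2h_n+(nb+p_n)\vartheta h_n+nq_nh_n=0,\label{eq:hw}\\
 b=\frac D{Ag},\qquad
 p_n=\frac{g'}{g^2}+\frac{2f}g+\frac1g\Bigl(\frac{B_n}{A_n}-\frac{nB}A\Bigr),\qquad
 q_n=\frac{U_n}{nA_ng^2}.\notag
\end{gather}
The local expansions let us fix a finite set $\Sigma\supset\Sigma_0$ such that,
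on each arc of $\T\setminus\Sigma$, the functions $F,A,g,D$ are analytic and
zero-free and $\im b$ does not change sign. On compact subarcs, $p_n$ converges
uniformly and $q_n\to0$ uniformly. In case (II) we have $b=1$, and we take
$\Sigma=\Sigma_0$. When \eqref{eq:jouk} holds we have $b=2$, and we take
$\Sigma=\Sigma_0=\emptyset$.

\begin{lemma}[The singular part]\label{lem:sing}
The measure $\mu_s$ is carried by $\Sigma$.
\end{lemma}

\begin{proof}
Let $J\subset\T\setminus\Sigma$ be a closed arc. Put $v_n=\vartheta h_n/(nb)$,
$u_n=h_n+v_n$ and $\tilde p_n=p_n+\vartheta b/b$. Then \eqref{eq:hw} becomes
\begin{equation}\label{eq:sys}
 \vartheta v_n=-(nb+\tilde p_n)v_n-q_nh_n/b,\qquad
 \vartheta u_n=-\tilde p_nv_n-q_nh_n/b .
\end{equation}
In $L^2(J,d\theta)$ we have, for each fixed $\eta>0$, the interpolation inequality
\[
 \|\vartheta h_n\|_J\le\frac\eta n\|\vartheta^2h_n\|_J+O(n)\,\|h_n-1\|_J .
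\]
By \eqref{eq:hw}, $\|\vartheta^2h_n\|_J\le O(n)\|\vartheta h_n\|_J+o(n)$. Taking
$\eta$ small gives $\|v_n\|_J\to0$. Hence every subarc of $J$ contains points
$w_n$ with $v_n(w_n)\to0$ and $u_n(w_n)\to1$.

We have $d/d\theta=i\vartheta$, so the large term of \eqref{eq:sys} contributes
$2n(\im b)|v_n|^2$ to $d|v_n|^2/d\theta$. Traverse $J$ in the direction in which
this contribution is nonpositive, starting from points $w_n$ near the initial
end. Gronwall's inequality shows first that $|u_n|+|v_n|$ stays bounded, and then
that $v_n\to0$ uniformly. The second equation then gives $u_n\to1$. Thus
$|P_n|\to|F|>0$ locally uniformly in the interior of $J$. By \eqref{eq:eps},
$\mu_s$ vanishes there.
\end{proof}

We now combine orthogonality with \eqref{eq:hprime}. Every subsequence has a
further subsequence along which
\[
 (\mathbf t_n,1/n)/\delta_n\to(\mathbf t,\lambda)\ne(0,0),\qquad
 (h_n-1)/\delta_n\to r\quad\text{uniformly near }\infty,
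\]
where $r(\infty)=0$ and
\begin{equation}\label{eq:r}
 Dr'=-\Lambda\mathbf t-\lambda E .
\end{equation}
We call such an $r$ a \emph{correction}. If $\lambda=0$, then $r\ne0$.

\begin{proposition}[Rationality of the corrections]\label{prop:corr}\
\begin{enumerate}
\item[\textup{(a)}] Along the subsequence defining $r$, the ratio
$\eps_n^2/\delta_n$ has a finite limit, which is zero if $r=0$.
\item[\textup{(b)}] If $r\ne0$, then $\Phi=\phi^m$ is meromorphic on $X$ for
some $m\ge1$, the function $r$ is a rational function of $\Phi$, and all poles
of $r$ on $X$ lie in $Z$.
\item[\textup{(c)}] If $\Sigma=\emptyset$, then $c_{n,k}=O(n^{-M})$ for all fixed
$k,M\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $M\ge2$. For large $L$, Lemma~\ref{lem:faber} applies to
$G=F\prod_{\xi\in\Sigma}(1-\xi/w)^L$, and $G$ vanishes on the support of $\mu_s$.
Put $S(w)=\prod_{\xi\in\Sigma}(1-w/\xi)^L=\sum_jS_jw^j$ and $c_{n,0}=1$. For
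fixed $k\ge0$,
\[
 \langle P_n,Q_{n-k}\rangle=\int_\T h_n(w)S(w)w^k\,d\omega+O(n^{-M})
 =\sum_jS_jc_{n,k+j}+O(n^{-M}).
\]
The left side is $1+\eps_n^2$ for $k=0$, which gives (a). It is zero for
$k\ge1$, which gives (c). Dividing by $\delta_n$ and passing to the limit shows
also that $Sr$ is a polynomial in $w$. So $r$ is a rational function of $w$
whose poles lie on $\T$.

Suppose $r\ne0$. Then $\vartheta r=r'/g$ is a nonconstant rational function of
$\phi$, and by \eqref{eq:r} it is meromorphic on $X$. Hence $\phi$ is algebraic.
Since $d\log\phi=\varpi$, continuation along loops of $X$ multiplies $\phi$ by
constants. These constants form a finite group, say the $m$th roots of unity,
and $\Phi=\phi^m$ is meromorphic on $X$. The function $\vartheta r$ is invariant
under this group. So its expansion at $\infty$, and therefore that of $r$,
contains only powers of $w^{-m}$. Thus $r$ is a rational function of $\Phi$.

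At a pole of $r$ we have $|\Phi|=1$. So $\varpi=d\Phi/(m\Phi)$ is regular there,
and $z$ is finite. If the point were not in $Z$, then $z$ would be a local
coordinate, $D$ would be nonzero, and $g,f,E$ would be holomorphic. This
contradicts \eqref{eq:r}.
\end{proof}

\subsection{Classification of case (I): the ellipse}\label{ss:ell}

\begin{theorem}\label{thm:I}
In case \textup{(I)}, $\mu$ is equivalent to one of the measures \eqref{eq:ell}.
\end{theorem}

\begin{proof}
Suppose there is a soft point $e$, and take any correction $r$. If $r\ne0$, then
$\Phi$ has local degree two at a soft point and local degree one at a hard
point, because $d\Phi/\Phi=m\varpi$.

Let $\lambda\ne0$. By \eqref{eq:soft}, $E=\frac5{16}A(e)t^{-4}+O(t^{-3})$. By
\eqref{eq:r}, $r$ is nonzero and has a pole of order exactly three at $e$. This
is impossible, since a pole of a rational function of $\Phi$ at $e$ has even
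order.

Let $\lambda=0$. Then $r\ne0$, and $dr=-\Lambda\mathbf t\,dz/D$ is regular at
soft points. So the other point of $Z$ is hard, and it is the only pole of $r$.
It is then an entire fibre of $\Phi$, which gives $\deg\Phi=1$. This contradicts
the ramification at $e$.

Hence both points are hard, \eqref{eq:jouk} holds, and $K$ is an ellipse. Now
$\Sigma=\emptyset$, so $\mu_s=0$. It remains to find $F$. Consider the six
functions
\[
 y''/y,\quad zy''/y,\quad z^2y''/y,\quad y'/y,\quad zy'/y,\quad 1 .
\]
For $y=P_n$ they are linearly dependent. For $y=F\phi^n$, their Laurent
coefficients at $\infty$ are polynomials in $n$. By
Proposition~\ref{prop:corr}(c), the coefficients for these two choices differ by
$O(n^{-M})$ for every $M$. So each $6\times6$ minor of the coefficient matrix for
$F\phi^n$ is a polynomial in $n$ tending to zero, and it vanishes identically.
Thus $y=F\phi^n$ itself satisfies a nontrivial equation of the form
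\eqref{eq:ode}.

Take $n$ large. The function $y'/y=ng+f$ is not single-valued in $z$ near $e_1$
or $e_2$. So the leading coefficient of this equation is a nonzero multiple of
$(z-e_1)(z-e_2)$. The equation is then Fuchsian, and it has an exponent $0$ at
each $e_j$. Here $X$ is the $w$-sphere. By \eqref{eq:f}, the poles of $f\,dz$ are
among $w=0,\pm\rho$, and they are simple because the equation is Fuchsian.
Therefore
\[
 F=(1-\rho/w)^{a_1}(1+\rho/w)^{a_2}.
\]
Near $e_j$ we have $y=\text{const}\cdot t^{a_j}(1+c_1t+\cdots)$, where $c_1$ is a
nonconstant affine function of $n$. Continuation around $e_j$ produces the
solution $t^{a_j}(1-c_1t+\cdots)$. So the exponents are $a_j/2$ and $(a_j+1)/2$,
and $a_j\in\{0,-1\}$. On $\T$ we have $|1\mp\rho/w|^2=|z\mp2\rho|$ and
$d\theta=|z^2-4\rho^2|^{-1/2}|dz|$. This gives \eqref{eq:ell} after a dilation.
\end{proof}

\subsection{Exclusion of smooth contours in case (II)}\label{ss:smooth}

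\begin{theorem}\label{thm:smooth}
In case \textup{(II)}, the point $0$ lies on $K$.
\end{theorem}

\begin{proof}
Suppose not. Then $\Sigma=\emptyset$ and $\mu_s=0$. The polynomial $zA$ has no
zeros in $\Omega\cup K$. So there is $\rho<1$ such that, for large $n$, the
functions $p_n$ and $q_n$ are holomorphic on $|w|\ge\rho$, including $\infty$,
with $p_n\to p$ and $q_n\to0$ uniformly. Let $\eta_n$ be the maximum of $|q_n|$
on this set, and write $q_n=\sum_kq_{n,k}w^{-k}$.

\emph{Step 1: the coefficients $c_{n,k}$ decay in $k$.}
The functions $U_n$ lie in a fixed finite-dimensional space, and $A_ng^2$
converges to a zero-free function on $|w|\ge\rho$. Hence
$\eta_n=O(\max_{k\le k_0}|q_{n,k}|)$ for some fixed $k_0\ge2$. Compare
coefficients in \eqref{eq:hw}, where $b=1$. This gives $q_{n,0}=0$ and, by
induction on $k$,
\[
 c_{n,k}=q_{n,k}/k+o(\eta_n).
\]
Since $|q_{n,k}|\le\eta_n\rho^k$, there is a constant $C_0$, independent of $k$,
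such that for each $k$ and all sufficiently large $n$,
\begin{equation}\label{eq:decay}
 \eta_n\le C_0\max_{1\le j\le k_0}|c_{n,j}|,\qquad
 |c_{n,k}|\le C_0\rho^k\max_{1\le j\le k_0}|c_{n,j}| .
\end{equation}

\emph{Step 2: a Gram identity.}
Put $R_n=F\phi^n-P_n$, so that $\|R_n\|=\eps_n$. For $1\le k\le n$ we have
$P_n\perp P_{n-k}$ and $F\phi^n\perp R_{n-k}$. Therefore
\begin{equation}\label{eq:gram}
 c_{n,k}=\langle P_n,F\phi^{n-k}\rangle=\langle P_n,R_{n-k}\rangle
 =-\langle R_n,R_{n-k}\rangle .
\end{equation}
In particular, $\eta_n=o(\eps_n)$.

\emph{Step 3: the $R_n$ are asymptotically parallel.}
In \eqref{eq:sys}, the term $q_nh_n$ is now $o(\eps_n)$ in $L^1(\T)$. Put
$\beta_n=v_n(1)$ and $\chi(\theta)=\exp(-i\int_0^\theta p(e^{is})\,ds)$. The first
equation gives, uniformly for $0\le\theta\le2\pi$,
\[
 v_n=\beta_ne^{-in\theta}\chi(\theta)+o(\eps_n+|\beta_n|).
\]
By the second equation and the Riemann--Lebesgue lemma, $u_n$ is constant up to
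an error of the same size. Its mean is $1$, so
\[
 1-h_n=\beta_ne^{-in\theta}\chi+o(\eps_n+|\beta_n|).
\]
Taking norms gives $\beta_n=O(\eps_n)$, and then $R_n=\beta_nF\chi+o(\eps_n)$. By
\eqref{eq:gram}, for each fixed $k$,
\begin{equation}\label{eq:par}
 |c_{n,k}|=(1+o(1))\,\eps_n\eps_{n-k}.
\end{equation}

\emph{Step 4: the contradiction.}
Put $M_n=\max_{1\le j\le k_0}\eps_{n-j}$, and fix $L$ with $C_0\rho^L<\frac14$. By
\eqref{eq:decay} and \eqref{eq:par}, if $n$ is large and $\eps_n\ne0$, then
\[
 M_n\ge2\max\{M_{n-L},M_{n-L-1}\}.
\]
Suppose $\eps_n=\eps_{n+1}=0$ for infinitely many $n$. Then $\phi=P_{n+1}/P_n$ and
$F$ are rational, and $F\phi^n$ is a polynomial for infinitely many $n$. So
$\phi$ has no finite pole, and $K$ is a circle, which is excluded.

Hence, for every large $l$, we have $M_l>0$ and one of
$\eps_{l+L},\eps_{l+L+1}$ is nonzero. So $M_n\ge2M_l$ for some $n>l$. This
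contradicts $\eps_n\to0$.
\end{proof}

\subsection{Classification of case (II): the lemniscate}\label{ss:corner}

We are left with case (II) and $0\in K$. The set $\Sigma=\psi^{-1}(0)$ is
$\{\xi_1\}$ or $\{\xi_1,\xi_2\}$. By \eqref{eq:f}, $f=\gamma/z+O(1)$ at the
origin, where $\gamma=-1-\dot C$. Near $\xi_j$,
\[
 \log(\phi/\xi_j)=c^2z^2(1+O(z)),\qquad F=F_jz^\gamma(1+O(z)),\qquad
 c^2=\frac1{2A(0)},\quad F_j\ne0 .
\]
Choose the sign of $c$ so that the part of $\Omega$ corresponding to $\xi_1$ is
tangent to the sector $|\arg(cz)|<\pi/4$. If $\xi_2$ exists, it corresponds to
the opposite sector. By Lemma~\ref{lem:sing}, on $K\setminus\{0\}$ we have
$d\mu=|F|^{-2}|g|\,|dz|/2\pi$. Since $\mu$ is finite,
\[
 \sigma:=1-\re\gamma>0 .
\]

No correction has $\lambda=0$. Otherwise $r$ would be rational with a pole at
$0$, by Proposition~\ref{prop:corr}(b), whereas $r'=-\Lambda\mathbf t/z$ has at
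most a simple pole there. Hence $\delta_n=O(1/n)$. By
Proposition~\ref{prop:corr}(a) and \eqref{eq:eps},
\begin{equation}\label{eq:rate}
 \eps_n^2=O(1/n),\qquad |h_n(w)-1|\le\eps_n(|w|^2-1)^{-1/2}.
\end{equation}

Put $\zeta=c\sqrt n\,z$. Choose constants $\kappa_n$ such that
$\kappa_nF\phi^n\to\zeta^\gamma e^{\zeta^2}$ for $|\arg\zeta|<\pi/4$; thus
$\kappa_n=\text{const}\cdot n^{\gamma/2}\xi_1^{-n}$. Define
$W_n(\zeta)=\kappa_nP_n(z)$.

\begin{lemma}[The scaling limit]\label{lem:scale}
Uniformly for $z\notin\Omega$, and also for $|\zeta|\le\frac12$,
\begin{equation}\label{eq:bound}
 W_n(\zeta)=O\bigl((1+|\zeta|)^{\re\gamma}\bigr).
\end{equation}
The sequence $W_n$ is locally bounded in $\C$, and each of its limits $W$
satisfies
\begin{equation}\label{eq:herm}
 W''-2\zeta W'-2(1+\gamma)W=0,\qquad
 W(\zeta)\sim\zeta^\gamma e^{\zeta^2}\quad(\zeta\to+\infty),
\end{equation}
with derivatives taken in $\zeta$.
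\end{lemma}

\begin{proof}
Let $K_n$ be the Jordan curve $|\phi|=e^{1/n}$. On $K_n$, \eqref{eq:rate} gives
$P_n=O(|F|)$, and so $W_n=O(|\zeta|^{\re\gamma})$. At points of $\Omega$ with
bounded $\zeta$ we have $n\log|\phi|=\re\zeta^2+o(1)$. For large $n$, the disc
$|\zeta|\le\frac12$ therefore lies inside $K_n$, and the disc
$|\zeta-2|\le\frac12$ lies outside. The maximum principle for
$\log|W_n|-\re\gamma\,\log|\zeta-2|$ inside $K_n$ gives \eqref{eq:bound}.

We have $A_n\to A$, $B_n=-nz+O(1)$ and $C_n=n\dot C+o(n)$. So, in the variable
$\zeta$, equation \eqref{eq:ode} divided by $n/2$ converges locally uniformly to
the equation in \eqref{eq:herm}. The Cauchy data of $W_n$ at $0$ are bounded by
\eqref{eq:bound}. This gives local boundedness and the equation for $W$. The
asymptotic relation follows from \eqref{eq:rate}.
\end{proof}

\begin{lemma}[Exclusion of a single corner]\label{lem:one}
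The set $\Sigma$ has two points.
\end{lemma}

\begin{proof}
Suppose $\Sigma=\{\xi_1\}$. Then every limit $W$ obeys \eqref{eq:bound} in the
sector $\mathcal S=\{\pi/4\le\arg\zeta\le7\pi/4\}$. By (F3), $W$ is a nonzero
multiple of $H_{-1-\gamma}(-\zeta)$, and $-1-\re\gamma\le\re\gamma$. Hence
$0<\sigma\le\frac32$ and
\[
 W(\zeta)=c_0\int_0^\infty e^{-t^2+2t\zeta}\,t^\gamma\,dt .
\]
The constant $c_0\ne0$ is fixed by \eqref{eq:herm}, so the whole sequence $W_n$
converges to $W$.

Put $\widetilde W=W-W(0)-W'(0)\zeta$ and $N=\widetilde W/\zeta^2$, and define
$N_n$ from $W_n$ in the same way. Then $N(0)=c_0\Gamma(\frac{\gamma+3}2)\ne0$.
Since $\re\gamma<1$, we have $N_n=O((1+|\zeta|)^{-1})$ uniformly on $K$, and $N$
obeys the same bound in $\mathcal S$. Fix $j\in\{1,2\}$ and put
$Q(\zeta)=\zeta^jN(\zeta)^8$. Thus $Q=O((1+|\zeta|)^{-6})$ in $\mathcal S$.

Let $0<y\le\frac13$ and $l=\lfloor y^2n\rfloor$. The function
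$(c\sqrt l\,z)^jN_l(c\sqrt l\,z)^8$ is a polynomial of degree less than $n$, so it
is orthogonal to $P_n$. It vanishes at $0$, so a possible atom there does not
contribute. Near $0$, the contour consists of two analytic arcs tangent to the
rays $\arg\zeta=\pm\pi/4$. On these arcs, with $x=|\zeta|$,
\[
 n^\sigma d\mu=c_\pm(1+O(|z|))\,x^{2\sigma-1}dx,\qquad c_\pm>0 .
\]
Multiply the orthogonality relation by $\kappa_nn^\sigma$. The rest of $K$
contributes $O(n^{\sigma-5/2})=o(1)$. Dominated convergence gives
\begin{equation}\label{eq:orth}
 \sum_\pm c_\pm\int_0^\infty W(xe^{\pm i\pi/4})\,
 \overline{Q(yxe^{\pm i\pi/4})}\,x^{2\sigma-1}dx=0,\qquad 0<y\le\tfrac13 .
\end{equation}

For $y>0$, let $I(y)$ be the same sum with $\widetilde W$ in place of $W$. By
\eqref{eq:orth}, on $(0,\frac13]$ the function $I$ is a linear combination of
$y^{-2\sigma}$ and $y^{-2\sigma-1}$. Consider
\[
 \mathcal G(s)=\int_0^\infty I(y)\,y^{2\sigma-s-1}dy .
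\]
In $\mathcal S$ we have $\widetilde W=O(\min\{|\zeta|,|\zeta|^2\})$. So the double
integral converges absolutely for $-2<\re s<-1$. Splitting it at $y=\frac13$
shows that $\mathcal G$ continues meromorphically to $\re s>-2$, with no poles
other than $s=0,-1$.

In the strip of convergence, apply Fubini's theorem and rotate each ray within
$\mathcal S$ onto the negative axis. This gives
\[
 \mathcal G(s)=\mathcal M_1(s)\,\mathcal M_2(s)
 \Bigl(c_+e^{\frac{3\pi i}2(s-\sigma)}+c_-e^{-\frac{3\pi i}2(s-\sigma)}\Bigr),
\]
where
\begin{align*}
 \mathcal M_1(s)&=\int_0^\infty\widetilde W(-x)\,x^{s-1}dx
   =c_0\,2^{-s-1}\,\Gamma(s)\,\Gamma\Bigl(\frac{1+\gamma-s}2\Bigr),\\
 \mathcal M_2(s)&=\int_0^\infty\overline{Q(-x)}\,x^{2\sigma-s-1}dx .
\end{align*}
The meromorphic function $\mathcal M_1$ has no zeros. The function $\mathcal M_2$
is holomorphic for $-2<\re s<2\sigma+j$. It has a pole at $s=2\sigma+j$, because
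$N(0)\ne0$. Since $\mathcal G$ is regular at that point, the third factor
vanishes there:
\[
 e^{3\pi i(\sigma+j)}=-c_-/c_+ .
\]
The constants $c_\pm$ do not depend on $j$. So this cannot hold for both $j=1$
and $j=2$.
\end{proof}

\begin{theorem}\label{thm:II}
In case \textup{(II)}, $\mu$ is equivalent to one of the measures \eqref{eq:lem}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:smooth} and Lemma~\ref{lem:one}, $\Sigma=\{\xi_1,\xi_2\}$.

\emph{The contour.}
Suppose every correction vanishes. Then $\eps_n^2=o(1/n)$ by
Proposition~\ref{prop:corr}(a). By \eqref{eq:rate}, $h_n\to1$ at each fixed
$\zeta$ with $\re\zeta^2>0$. In the sector of $\xi_1$ this shows that every limit
$W$ equals $\zeta^\gamma e^{\zeta^2}$. As $W$ is entire and $\re\gamma<1$, we get
$\gamma=0$. Evaluating at $\zeta=-1$ then gives $(F_2/F_1)(\xi_2/\xi_1)^n\to1$,
which is impossible.

So there is a correction $r\ne0$. By Proposition~\ref{prop:corr}(b), the point
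$0$ is an entire fibre of $\Phi=\phi^m$. The local degree there is two, so
$\deg\Phi=2$. Since $\xi_1^m=\xi_2^m=\Phi(0)$, we have $m\ge2$. But $\Phi$ has a
pole of order $m$ at $\infty$. Hence $m=2$ and $\Phi=z^2+\xi_1^2$. After a
rotation,
\[
 \Phi=A=z^2-1,\qquad K=\{|z^2-1|=1\}.
\]

\emph{The weight.}
The correction $r$ is even, has its only pole at $0$, and vanishes at $\infty$.
By \eqref{eq:r}, $r'=O(z^{-3})$ at $0$. Thus $r=\kappa/z^2$ with $\kappa\ne0$, and
\begin{equation}\label{eq:match}
 \Lambda\mathbf t+\lambda E=2\kappa/z^2,\qquad\lambda\ne0 .
\end{equation}
At $z=\pm1$, the function $\Lambda\mathbf t$ has poles of order at most two.
Suppose $\dot A$ is nonzero at one of these points. Then $f\sim-\dot Ag^2/z$
there, and
\[
 E\sim Af^2+2\dot Agf\sim-\dot A^2g^3/z
\]
has a triple pole, contrary to \eqref{eq:match}. So $\dot A(\pm1)=0$. Since
$\deg\dot A\le1$, we get $\dot A=0$. By \eqref{eq:f} and $F(\infty)=1$,
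\[
 f=\frac\gamma z+\frac{\gamma_+}{z-1}+\frac{\gamma_-}{z+1},\qquad
 \gamma+\gamma_++\gamma_-=0 .
\]
Let $f_0=\gamma_--\gamma_+$ be the constant term of $f$ at $0$. The function
$Ag'$ is even and $g=-z+O(z^3)$, so \eqref{eq:f} gives $f_0=\dot B(0)$. Hence
\[
 E=\frac{\gamma(1-\gamma)}{z^2}-\frac{\gamma f_0}z+O(1).
\]
By \eqref{eq:match}, $\gamma\ne0$ and $f_0=0$. With $u=1-z^2$, this says that
$F=(1-1/u)^{\gamma/2}$.

\emph{The atom and the exponent.}
The measure $\mu$ is now invariant under $z\mapsto-z$, so $P_{2k}$ is even. Let
$W$ be a limit of $W_n$ through even degrees. It is a nonzero even solution of
\eqref{eq:herm}, so $W(0)\ne0$. Along this subsequence
$|P_n(0)|^2\asymp n^{-\re\gamma}$. On the other hand,
$\mu(\{0\})|P_n(0)|^2\le\eps_n^2=O(1/n)$. Since $\re\gamma<1$, we get
$\mu(\{0\})=0$.

The image of $\mu$ under $z\mapsto u$ is therefore a multiple of $\nu_q$, where
$q=-\overline\gamma/2\ne0$. By (F2),
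\[
 P_{2k}(z)/P_{2k}(0)={}_2F_1(-k,q+1;q+\overline q+1;z^2).
\]
For $n=2k$ we have $\zeta^2=-kz^2$. Compare the coefficient of $\zeta^2$ in this
formula with the relation $W''(0)=2(1+\gamma)W(0)$ from \eqref{eq:herm}:
\[
 \frac{q+1}{q+\overline q+1}=1-2\overline q,
 \qquad\text{that is,}\qquad \overline q\,(2q+2\overline q+1)=0 .
\]
Hence $q=-\frac14+i\tau$ with $\tau$ real. Finally, on $K$ we have
$|1-u|^{-1/2}=|z|^{-1}$, $d\omega=|z|\,|dz|/2\pi$ and
$\pi-\varphi=-\arg(z^2-1)$, where $u=e^{i\varphi}$. This gives \eqref{eq:lem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity follows from Lemma~\ref{lem:limit} and Theorems~\ref{thm:I}
and~\ref{thm:II}. We check the two rows of the table.

On the ellipse, write $z=(t+t^{-1})/2$ with $t=Re^{i\theta}$. The measure
\eqref{eq:ell} is $|1-z|^{\alpha+1/2}|1+z|^{\beta+1/2}d\theta$. By the formulas for
the four kinds of Chebyshev polynomials,
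\[
 (z-1)^{\frac\alpha2+\frac14}(z+1)^{\frac\beta2+\frac14}P_n^{(\alpha,\beta)}(z)
 =\text{const}\cdot\bigl(t^{k_n}\pm t^{-k_n}\bigr),\qquad
 k_n=n+\tfrac{\alpha+\beta+1}2 .
\]
For $n\ne l$, the numbers $k_n\pm k_l$ are nonzero integers. So these functions
are orthogonal for $d\theta$. The equation in the table is Jacobi's.

The measure \eqref{eq:lem} is even. Its image under $u=1-z^2$ is a multiple of
$\nu_q$ with $q=-\frac14+i\tau$, and multiplication by $|z|^2=|1-u|$ replaces $q$
by $q+\frac12$. By (F2), $P_{2k}$ and $P_{2k+1}$ are multiples of
\[
 {}_2F_1\bigl(-k,\tfrac34+i\tau;\tfrac12;z^2\bigr)\qquad\text{and}\qquad
 z\,{}_2F_1\bigl(-k,\tfrac54+i\tau;\tfrac32;z^2\bigr).
\]
For either parity, the coefficients of $P_n=\sum_ja_jz^j$ satisfy
\[
 (j+1)(j+2)\,a_{j+2}=(j-n)\bigl(j+\tfrac32+2i\tau\bigr)a_j .
\]
This is the equation in the second row, which is Gegenbauer's equation of index
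$\frac34-\frac n2+i\tau$.
\end{proof}

\section{Concluding remarks: higher order and weaker hypotheses}\label{sec:final}

\paragraph{Equations of higher order.}
The analogue of \eqref{eq:ode} in order $r$ is
\begin{equation}\label{eq:high}
 \sum_{j=0}^rA_{j,n}(z)P_n^{(j)}(z)=0,\qquad\deg A_{j,n}\le j .
\end{equation}
These are the degree-preserving equations used on the circle in~\cite{BM2}.
When $r$ is left free, no short list of curves can exist. By Hilbert's
lemniscate theorem, the curves in the next proposition approximate every Jordan
curve.

\begin{proposition}
Let $T$ be a polynomial of degree $m\ge1$ with no critical value on $\T$. The
orthogonal polynomials of the equilibrium measure of $\{|T|=1\}$ satisfy
nontrivial equations \eqref{eq:high} in every degree, with $r=16m^4+8m^2$.
\end{proposition}

\begin{proof}
The measure is $d\arg T/(2\pi m)$, and $\Theta=(T/T')\,d/dz$ is symmetric with
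respect to it. Put
$\Delta(u)=\prod_{T'(a)=0}(u-T(a))(1-\overline{T(a)}u)$, counting multiplicities.
Then $T'$ divides $\Delta(T)$, so $\mathcal L=\Delta(T)\Theta$ has polynomial
coefficients. The operators $T$ and $\mathcal L$ raise degrees by at most $2m^2$.
Their adjoints are $T^{-1}$ and $\Theta\circ T^{2-2m}\Delta(T)$. For $k\ge2m$,
each adjoint sends a polynomial divisible by $T^k$ to one divisible by
$T^{k-2m}$, without raising its degree.

So the polynomials $T^i\mathcal L^jP_n$ with $i+j\le N$ have degree at most
$n+2m^2N$. They are orthogonal to all multiples of $T^{2mN}$ of degree less
than $n$. They therefore lie in a space of dimension at most $4m^2N+1$. For
$N=8m^2$ their number $(N+1)(N+2)/2$ exceeds this dimension. The operators
$T^i\mathcal L^j$ are linearly independent, so some nonzero combination of them
annihilates $P_n$. Compose it on the left with $(d/dz)^{2m^2N}$. The result does
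not raise degrees, and hence has the form \eqref{eq:high}.
\end{proof}

\paragraph{What is not settled here.}
Theorem~\ref{thm:main} does not list the measures on a segment or a circle.
There the polynomials obey a recurrence, and the cases of fixed coefficients and
of canonical leading coefficients are treated in \cite{Bochner} and \cite{BM},
respectively. Our proof also uses the connectedness of $K$ and Szeg\H{o}'s
condition. All the measures found in \cite{BM} satisfy that condition, although
it is not assumed there. We do not know whether either hypothesis can be dropped
for general outer boundaries.

\end{document}
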